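\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\allowdisplaybreaks
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LNC}{\Lambda_{\text{NC}}}
\newcommand{\TeV}{\text{TeV}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Testing the Noncommutative Standard Model to All Orders in $\theta$ at a Photon Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beyond first order in the noncommutativity $\theta$, predictions of the Noncommutative Standard Model depend on the choice of a Seiberg-Witten map. We obtain the tree amplitude for $\gamma\gamma\to f\bar f$ in closed form, to all orders in $\theta$, for every metric-independent map and for arbitrary triple gauge couplings and photon polarizations. The freedom in the map reduces to three functions of $k_1\theta k_2$. Azimuthal harmonics of the cross section show that no choice of these functions or of the couplings can hide a nonzero $\theta$, except at isolated energies far above the noncommutative scale. If one beam is linearly polarized, all six components of $\theta$ contribute at first order, instead of the two found previously. We give the statistical sensitivity analytically, with a lower bound valid for all triple gauge couplings.
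\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gauge theories on a space-time with
\begin{equation}
 [\hat x^\mu,\hat x^\nu]=\ii\theta^{\mu\nu}=\frac{\ii}{\LNC^2}C^{\mu\nu}
\end{equation}
arise from open strings in a background field and can be written in terms of ordinary fields by a Seiberg-Witten Map (SWM)~\cite{SW}. If the noncommutative (NC) fields take values in the enveloping algebra~\cite{Jurco}, the gauge group and charges of the Standard Model (SM) can be accommodated. The result is the Noncommutative Standard Model (NCSM)~\cite{NCSM,Melic}, which allows new $\gamma\gamma\gamma$ and $Z\gamma\gamma$ couplings~\cite{TGC}.

Fermion pair production at a photon collider was first studied in NCQED~\cite{Baek}. Ohl and Reuter~\cite{OR} calculated it in the NCSM at $\mathcal O(\theta)$, for massless fermions and circularly polarized photons. They found an azimuthal asymmetry that requires opposite photon helicities and measures the two time-space components of $\theta$ transverse to the beam. Their result applies for $s\lesssim\LNC^2$. First-order studies of $Z\gamma$ production and of $e^+e^-\to\gamma\gamma$ followed~\cite{AORpheno,DG}. They too are mainly or exclusively sensitive to time-space components.

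The obstacle at higher orders is that the SWM is not unique~\cite{ambig}. Alboteanu, Ohl and R\"uckl~\cite{AOR} constructed the general map at $\mathcal O(\theta^2)$ and showed that one of its parameters survives in $e^+e^-\to\gamma\gamma$. They asked to what extent such parameters could hide the deviations from the SM. Particular maps are known to all orders~\cite{exact} and have been applied to pair annihilation~\cite{Zeiner} and to triple gauge couplings~\cite{Horvat}. Trampeti\'c and You~\cite{TY} proved that an invertible map drops out of the tree amplitudes of NCQED. For a $\mathrm U(1)$ model with two charges, they split the Compton amplitude into the NCQED amplitude and a remainder. For the NCSM, recent work still stops at first order because of the ambiguities~\cite{Bara}.

In this paper we determine the remainder for all maps and to all orders. The main result is the amplitude~(\ref{eq:main}), in which the SWM appears through three real functions of one variable. It has three consequences. First, the ambiguities cannot hide $\theta$, which answers the question of~\cite{AOR} for this process at tree level. Second, the components of $\theta$ that were invisible in~\cite{OR} appear at first order with linear polarization, and the space-space components also appear in top quark pairs. Third, sum rules over fermion species remove the triple gauge couplings.

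Section~\ref{sec:ncsm} defines the class of models, and section~\ref{sec:maps} classifies the maps. We derive the amplitudes in section~\ref{sec:amp} and compare them with known limits in section~\ref{sec:checks}. Section~\ref{sec:results} contains the cross sections, the map-independent observables and the sensitivity. We conclude in section~\ref{sec:concl}. The Dirac algebra, polarization sums and angular integrals are given in the appendices.

\section{The Noncommutative Standard Model}
\label{sec:ncsm}

As in~\cite{OR}, we describe $\theta$ by dimensionless vectors $\vec E$ and $\vec B$,
\begin{equation}
\label{eq:ptq}
 p\theta q\equiv p_\mu\theta^{\mu\nu}q_\nu
 =\frac{1}{\LNC^2}\left[p^0\vec E\cdot\vec q-q^0\vec E\cdot\vec p-\vec B\cdot(\vec p\times\vec q)\right].
\end{equation}
The Moyal product of plane waves $e_i=e^{-\ii k_ix}$ is
\begin{equation}
 e_1\star e_2=e^{-\ii\delta}e_1e_2,\qquad \delta=\tfrac12k_1\theta k_2 .
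\end{equation}
Let $V_\mu$ be the SM gauge potential in a representation $R$, including the couplings. With $\hat D_\mu\hat\Psi=\partial_\mu\hat\Psi-\ii\hat V_\mu\star\hat\Psi$, the action is~\cite{NCSM,TGC}
\begin{equation}
 S=\int d^4x\Bigl[-\sum_R\frac{1}{2g_R^2}\tr_R\hat F_{\mu\nu}\star\hat F^{\mu\nu}
 +\sum_\Psi\bar{\hat\Psi}\star\ii\gamma^\mu\hat D_\mu\hat\Psi\Bigr]
 +S_{\text{Higgs}}+S_{\text{Yukawa}} .
\end{equation}
Under an ordinary gauge transformation with parameter $\alpha$, the SWM $\hat V(V)$ must change by
\begin{equation}
\label{eq:ge}
 \delta_\alpha\hat V_\mu=\partial_\mu\hat\alpha+\ii[\hat\alpha,\hat V_\mu]_\star ,
 \qquad \hat\alpha=\alpha+\mathcal O(\alpha V).
\end{equation}

We admit every Hermitian solution that is a power series in $\theta$, built from products of $V_\mu$ and its derivatives with indices contracted by $\theta^{\mu\nu}$ only. These are the metric-independent maps considered in~\cite{NCSM,AOR}. Different representations may use different maps. The matter maps are linear in the matter fields and are built in the same way. We work at tree level with the covariant Feynman rules, take $s\ne M_Z^2$ and omit the $Z$ width.

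Conservation of charge and color leaves the photon and the $Z$ as the only vector bosons in $\gamma\gamma\to f\bar f$. For these fields $V$ is diagonal, with entries
\begin{equation}
 V^I=e(Q_IA+\zeta_IZ),\qquad \zeta_I=\frac{T^3_I-s_W^2Q_I}{s_Wc_W},
\end{equation}
and each entry $\hat V^I$ is an Abelian SWM of $V^I$. The gauge Lagrangian becomes $-\frac14\sum_I\tau_I\hat F^I_{\mu\nu}\star\hat F^{I\mu\nu}$ with $\tau_I=2/g_R^2$. Canonical normalization requires
\begin{equation}
\label{eq:norm}
 e^2\sum_I\tau_IQ_I^2=e^2\sum_I\tau_I\zeta_I^2=1,\qquad\sum_I\tau_IQ_I\zeta_I=0 .
\end{equation}
The triple gauge couplings are the cubic moments
\begin{equation}
 \kappa_\gamma=e^2\sum_I\tau_IQ_I^3,\qquad \kappa_Z=e^2\sum_I\tau_IQ_I^2\zeta_I .
\end{equation}
In the notation of~\cite{TGC,OR}, $\kappa_\gamma=2\sin(2\theta_W)K_{\gamma\gamma\gamma}$ and $\kappa_Z=-2\sin(2\theta_W)K_{Z\gamma\gamma}$. We allow arbitrary real values. Both vanish in the minimal NCSM.

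The only possible correction to $\hat V_\mu$ that is linear in $V$ is a multiple of $\partial_\mu(\theta^{\rho\sigma}\partial_\rho V_\sigma)$. An NC gauge transformation removes it without changing the action, so we may take $\hat V=V+\mathcal O(V^2)$. In unitarity gauge the neutral Higgs component couples to the $Z$ and not to the photon. The Higgs sector therefore supplies only the $Z$ mass. A term $\theta^{\mu\nu}F_{\mu\nu}\Phi$ in the Higgs map shifts the Higgs boson and adds a gradient to $Z_\mu$, and neither change affects massless fermions.

For a fermion of mass $m\neq0$ we make one further assumption. Both chiralities use the same map, and the Yukawa term reduces to $-m\bar{\hat\Psi}\hat\Psi$ up to terms that contain the Higgs boson, the $W$, or the $Z$ multiplied by another gauge field. The first-order hybrid map of~\cite{NCSM,Melic} has this property. None of our results for massless fermions uses the assumption.

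\section{New effects at higher orders}
\label{sec:maps}

Only the quadratic part of the map is needed. For $V=\eps_1e_1+\eps_2e_2$, let $W_\mu e_1e_2$ be the term of $\hat V_\mu$ that is bilinear in the two waves, which need not be on shell. Put
\begin{equation}
 P=k_1+k_2,\qquad d=\tfrac12(k_1-k_2),
\end{equation}
and write $\simeq$ for equality up to multiples of $P_\mu$. Such multiples will not contribute to the amplitude. Choosing $\alpha=\ii e_1$ or $\ii e_2$ in~(\ref{eq:ge}) gives the Ward identities
\begin{equation}
\label{eq:ward}
 W\big|_{\eps_1\to k_1}\simeq2\ii\sin\delta\;\eps_2,\qquad
 W\big|_{\eps_2\to k_2}\simeq-2\ii\sin\delta\;\eps_1 .
\end{equation}
Substitution shows that they are solved by the known expression~\cite{exact}
\begin{equation}
\label{eq:W0}
 W_0=\ii\frac{\sin\delta}{\delta}
 \left[(\eps_1\theta\eps_2)\,d-(k_1\theta\eps_2)\,\eps_1-(k_2\theta\eps_1)\,\eps_2\right].
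\end{equation}

We now find all homogeneous solutions $H=W-W_0$. The free index of $H$ sits on $\eps_1$, $\eps_2$, $k_1\simeq d$ or $k_2\simeq-d$. The only available scalars are the six contractions of these four vectors with $\theta$. Hence
\begin{equation}
 H\simeq\sum_jA_j(k_j\theta\eps_2)\,\eps_1+\sum_iB_i(k_i\theta\eps_1)\,\eps_2
 +\Bigl[C_0\,\eps_1\theta\eps_2+\sum_{i,j}C_{ij}(k_i\theta\eps_1)(k_j\theta\eps_2)\Bigr]d ,
\end{equation}
where the coefficients are power series in $\delta$. For $\eps_1\to k_1$ this becomes
\begin{equation}
 -2\delta B_2\,\eps_2+\left[(A_1+C_0-2\delta C_{21})\,k_1\theta\eps_2+(A_2-2\delta C_{22})\,k_2\theta\eps_2\right]d ,
\end{equation}
and for $\eps_2\to k_2$ it becomes
\begin{equation}
 2\delta A_1\,\eps_1+\left[(2\delta C_{11}-B_1)\,k_1\theta\eps_1+(2\delta C_{21}-C_0-B_2)\,k_2\theta\eps_1\right]d .
\end{equation}
The remaining vectors and contractions are independent. Both expressions therefore vanish if and only if
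\begin{equation}
 A_1=B_2=0,\qquad B_1=2\delta C_{11},\qquad A_2=2\delta C_{22},\qquad C_0=2\delta C_{21}.
\end{equation}
Bose symmetry reverses $\delta$ and $d$. It requires $C_{22}(\delta)=-C_{11}(-\delta)$ and makes $C_{12}$ and $C_{21}$ odd. Every term contains an odd number of momenta, so Hermiticity makes the coefficients imaginary. The general solution is
\begin{align}
\label{eq:H}
 \ii H\simeq{}&g_1(\delta)\,(k_1\theta\eps_1)\left[(k_1\theta\eps_2)\,d+2\delta\,\eps_2\right]
 -g_1(-\delta)\,(k_2\theta\eps_2)\left[(k_2\theta\eps_1)\,d+2\delta\,\eps_1\right]\notag\\
 &+\delta\,g_2(\delta^2)\,(k_1\theta\eps_1)(k_2\theta\eps_2)\,d
 +\delta\,g_3(\delta^2)\left[(k_2\theta\eps_1)(k_1\theta\eps_2)+2\delta\,\eps_1\theta\eps_2\right]d ,
\end{align}
with real power series $g_1$, $g_2$ and $g_3$.

Every choice of the $g_i$ comes from a full SWM. Replace $d$ by $-k_2$ in the first term and by $k_1$ in the second. Each term is then a product of derivatives of two field strengths. With covariant derivatives and symmetrized matrix products it defines a covariant Hermitian vector $H(V)$. Since $V+H(V)$ transforms as a connection, $\hat V(V+H(V))$ is an SWM whenever $\hat V(V)$ is, and its quadratic part is shifted by $H$. This way of generating ambiguities is standard~\cite{ambig}.

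Equation~(\ref{eq:H}) contains no parameter at first order in $\theta$. It contains one new parameter at each even order and three at each odd order from the third on. At finite $\theta$, the $g_i$ denote the sums of their series. We place no restriction on their size.

\section{Helicity amplitudes to all orders}
\label{sec:amp}

We consider $\gamma(k_1)\gamma(k_2)\to f(p_1)\bar f(p_2)$ in the center-of-mass frame, with $k_{1,2}=\omega(1,\pm\hat z)$, $p_{1,2}=\omega(1,\pm\beta\vec n)$ and $s=4\omega^2$. The direction $\vec n$ has angles $\vartheta,\phi$, and $c=\cos\vartheta$. The polarizations $\eps_1=(0,\vec a)$ and $\eps_2=(0,\vec b)$ are transverse to $\hat z$. We define
\begin{equation}
 \vec\cE=\frac{s\vec E}{4\LNC^2},\qquad \vec\cB=\frac{s\vec B}{4\LNC^2},\qquad
 \vec w_\pm=\vec\cE_\perp\pm\hat z\times\vec\cB .
\end{equation}
Then~(\ref{eq:ptq}) gives
\begin{equation}
\label{eq:dict}
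 \delta=-\cE_3,\qquad
 k_{1,2}\theta\eps_i=\frac{\vec w_\pm\cdot\vec\eps_i}{\omega},\qquad
 \eps_1\theta\eps_2=-\frac{\cB_3(\vec a\times\vec b)_3}{\omega^2}.
\end{equation}

The sum of all tree diagrams is the amplitude for the fermion line in the classical field generated by the two photons~\cite{classical}. We write this field as $A=\eps_1e_1+\eps_2e_2+A'e_1e_2$ and $Z=Z'e_1e_2$. To bilinear order,
\begin{equation}
 \hat V^I=eQ_I(\eps_1e_1+\eps_2e_2)+Y^Ie_1e_2,\qquad
 Y^I=eQ_IA'+e\zeta_IZ'+e^2Q_I^2W^I .
\end{equation}
The expression $\hat D^\mu\hat F^I_{\mu\nu}$ has no term linear in the waves, because they are on shell. Of its commutator terms, only $\ii[\hat V^\mu,\partial_\nu\hat V_\mu]_\star$ survives for our polarizations. Its bilinear coefficient has no time component, and its spatial part is that of
\begin{equation}
\label{eq:N}
 -s\,(Y^I-e^2Q_I^2N),\qquad N=\frac{\ii\sin\delta}{\omega^2}\,(\eps_1\cdot\eps_2)\,d .
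\end{equation}
The variation of the gauge action is $\sum_I\tau_I\int\hat D^\mu\hat F^I_{\mu\nu}\,\delta\hat V^{I\nu}$. Since the first factor is already bilinear, we need only the lowest order $\delta\hat V^I=e(Q_I\delta A+\zeta_I\delta Z)$. Adding the $Z$ mass term and using~(\ref{eq:norm}), we find $Z'_0=0$ and
\begin{equation}
 \vec A'=-e^3\sum_I\tau_IQ_I^3\,\vec U^I,\qquad
 \vec Z'=-R_Z\,e^3\sum_I\tau_IQ_I^2\zeta_I\,\vec U^I ,
\end{equation}
where $U^I=W^I-N$ and $R_Z=s/(s-M_Z^2)$. A fermion of charge $Q\ne0$ and chirality $h=\pm1$ therefore couples to
\begin{equation}
\label{eq:Y}
 \vec Y^h=e^2Q^2\vec N+e^2\Bigl[Q^2\vec U^h-e^2\sum_I\tau_IQ_I^2\,(QQ_I+R_Z\zeta_h\zeta_I)\,\vec U^I\Bigr]
 \equiv e^2Q^2\Bigl(\vec N-\frac{\ii}{\omega}\vec K_h\Bigr).
\end{equation}
The time component of $Y^h$ drops out by current conservation. For $m\ne0$ it is the same for both chiralities, so only the vector current is involved.

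Inserting~(\ref{eq:W0}), (\ref{eq:H}) and~(\ref{eq:dict}) gives
\begin{subequations}
\label{eq:K}
\begin{align}
 \vec K_h={}&r_h\frac{\sin\delta}{\delta}\vec K_0+\vec H_h,\qquad
 r_h=1-\frac{\kappa_\gamma}{Q}-\frac{\zeta_h\kappa_ZR_Z}{Q^2},\\
 \vec K_0={}&(\vec a\cdot\vec w_-)\,\vec b+(\vec b\cdot\vec w_+)\,\vec a
 +\bigl[(\vec a\cdot\vec b)\,\cE_3+(\vec a\times\vec b)_3\,\cB_3\bigr]\hat z\notag\\
 ={}&\mathsf T\vec\cE+(\vec a\cdot\vec b)\,\vec\cE+(\vec a\times\vec b)_3\,\vec\cB,\label{eq:K0}\\
 \vec H_h={}&g_{1,h}(\delta)(\vec a\cdot\vec w_+)\bigl[(\vec b\cdot\vec w_+)\hat z+2\delta\,\vec b\bigr]
 -g_{1,h}(-\delta)(\vec b\cdot\vec w_-)\bigl[(\vec a\cdot\vec w_-)\hat z+2\delta\,\vec a\bigr]\notag\\
 &+\delta\,g_{2,h}(\delta^2)(\vec a\cdot\vec w_+)(\vec b\cdot\vec w_-)\hat z
 +\delta\,g_{3,h}(\delta^2)\bigl[(\vec a\cdot\vec w_-)(\vec b\cdot\vec w_+)-2\delta\,\cB_3(\vec a\times\vec b)_3\bigr]\hat z .
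\end{align}
\end{subequations}
Here $\mathsf T_{ij}=a_ib_j+b_ia_j-(\vec a\cdot\vec b)\,\delta^\perp_{ij}$ is transverse and traceless. The real functions $g_{i,h}$ are the combinations of the $g_i^I$ prescribed by~(\ref{eq:Y}). If all representations use the same map, then $g_{i,h}=r_hg_i$. For any quantity that depends on chirality we write $X_h=X_V+hX_A$.

On the fermion line we may use $\hat\Psi$ as the field, because $\hat\Psi-\Psi$ contains gauge fields and does not contribute to the poles of the external legs. The line then has the Moyal vertices. Its $t$- and $u$-channel diagrams combine with the term $N$ in~(\ref{eq:Y}) into a multiple of the SM amplitude, as shown in appendix~\ref{app:spin}. In terms of the two-component spinors $\xi,\eta$ defined there, the full amplitude is
\begin{subequations}
\label{eq:main}
\begin{equation}
 \mathcal M=2e^2Q^2\,e^{\frac{\ii}{2}p_1\theta p_2}\,\xi^\dagger\cA\,\eta,\qquad
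 \cA=D\,\cA_0+\ii\vec K_V\cdot\vec\Sigma-\beta\,\vec K_A\cdot(\vec\sigma\times\vec n),
\end{equation}
with
\begin{equation}
 D=\cos\delta-\ii\beta c\sin\delta,\qquad
 \cA_0=\frac{\beta\,\vec n\,\mathsf T\,\vec\Sigma+\hat m\bigl[\beta(\vec a\cdot\vec b)\,\vec n\cdot\vec\sigma+\ii(\vec a\times\vec b)_3\bigr]}{1-\beta^2c^2},
\end{equation}
\end{subequations}
where $\hat m=m/\omega$ and $\vec\Sigma=\vec\sigma-(1-\hat m)\,\vec n\,(\vec n\cdot\vec\sigma)$. No expansion in $\theta$ has been made.

For massless fermions of helicity $h$, the matrix element of $\vec\Sigma$ is $\vec j_h=\hat\vartheta-\ii h\hat\phi$. Take $\vec a=\vec e_\mu$ and $\vec b=\vec e_\nu$ with $\vec e_\pm=(1,\pm\ii,0)/\sqrt2$, so that the photon helicities are $\mu$ and $-\nu$. The helicity amplitudes are
\begin{equation}
\label{eq:hel}
 \cA_h(\mu,\nu)=\delta_{\mu\nu}\,D\,S_\mu+\ii\,\vec j_h\cdot\vec K_h(\mu,\nu),\qquad
 S_\mu=e^{2\ii\mu\phi}\,\frac{c+\mu h}{\sin\vartheta},
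\end{equation}
with
\begin{equation}
\label{eq:Khel}
 \vec K_0(\mu,\mu)=2(\vec e_\mu\cdot\vec\cE)\,\vec e_\mu,\qquad
 \vec K_0(\mu,-\mu)=\vec\cE-\ii\mu\vec\cB .
\end{equation}

The vector $\vec K_h$ does not depend on $\vec n$. Apart from the overall phase, the map and the triple gauge couplings thus affect only the $J=1$ wave of the fermion pair. All three functions are present in the amplitude: the transverse part of $\vec H_h$ fixes $g_{1,h}$, and the longitudinal part then fixes $g_{2,h}$ and $g_{3,h}$. If $\vec E=0$, then $\delta=0$ and $\vec w_+=-\vec w_-$, so $\vec H_h=0$. For pure space-space noncommutativity in this frame, $\cA$ is therefore exactly linear in $\theta$ for every map.

The factors $r_h$ can vanish for one species, but not for all. With $\kappa'=\kappa_\gamma-\kappa_ZR_Zs_W/c_W$ and $\kappa''=\kappa_ZR_Z/(s_Wc_W)$, we have $r_h=1-\kappa'/Q-T_h^3\kappa''/Q^2$. For charged leptons, up-type quarks and down-type quarks this gives
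\begin{equation}
 r_V^e=1+\kappa'+\tfrac14\kappa'',\qquad
 r_V^u=1-\tfrac32\kappa'-\tfrac9{16}\kappa'',\qquad
 r_V^d=1+3\kappa'+\tfrac94\kappa'' .
\end{equation}
The right-handed factors $r_+$ are obtained by dropping $\kappa''$. At every energy and for all couplings we thus have the sum rules
\begin{equation}
\label{eq:sum}
 9r_V^e+8r_V^u+r_V^d=18,\qquad 3r_+^e+2r_+^u=5 .
\end{equation}

\section{Consistency checks: Ward identity and known limits}
\label{sec:checks}

The contact term $W_0$ was fixed by the Ward identities~(\ref{eq:ward}), and the pole term $N$ by the field equation. Two cancellations test their relative signs and normalizations. The term $N$ removes the part of the $t$- and $u$-channel diagrams that is not proportional to the SM amplitude. It also supplies the component $\cE_3$ that completes the vector $\vec\cE-\ii\mu\vec\cB$ in~(\ref{eq:Khel}).

For $\vec K_h=0$ and $m=0$, the SM cross section is multiplied by $|D|^2=1-4tu\sin^2\delta/s^2$. This is the NCQED result, Eq.~(2) of~\cite{Baek}.

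At first order and for circular polarization, only $E_1$ and $E_2$ enter the massless cross section, through the first harmonic in $\phi$, as in~\cite{OR}. The combination $e^2(Q\kappa_\gamma+\zeta_h\kappa_ZR_Z)/s$ equals the $s$-channel factor $K_{\gamma Z}$ of that paper for zero width. The bracket in~(\ref{eq:W0}) is the contact structure in Eq.~(33) of~\cite{AOR}. At second order only $g_1(0)$ remains in~(\ref{eq:H}), and its structure is that of Eq.~(29) of~\cite{AOR}, which was found with computer algebra.

For a $\mathrm U(1)$ model with charges $1$ and $\kappa$ and relative weight $\lambda$, we find $r=\lambda\kappa^2(1-\kappa)/(1+\lambda\kappa^2)$ for the unit charge. This is the coefficient in Eq.~(29) of~\cite{TY}. There it multiplies a contact term alone, whereas we obtain $W-N$. The pole term is needed because $W$ is not gauge invariant by~(\ref{eq:ward}). It also appears in Eqs.~(37) and~(38) of~\cite{AOR}.

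\section{Results: cross sections and observables}
\label{sec:results}

We normalize the angular distribution by
\begin{equation}
 \frac{d\sigma}{d\Omega}=\frac{N_c\,\alpha_{\text{em}}^2Q^4\beta}{s}\,F,\qquad
 F=\langle\tr\cA^\dagger\cA\rangle ,
\end{equation}
where the brackets denote the average over the photon polarizations. Photon $i$ has mean helicity $\lambda_i$ and linear polarization of degree $\ell_i$ along the azimuth $\phi_i$. We set $\psi_i=2(\phi-\phi_i)$. Subscripts $\vartheta$ and $\phi$ denote components along $\hat\vartheta$ and $\hat\phi$.

\subsection{All six components at first order}

For massless fermions, the sums in appendix~\ref{app:pol} give
\begin{align}
\label{eq:F1}
 F={}&(1-\lambda_1\lambda_2)\frac{1+c^2}{\sin^2\vartheta}-\ell_1\ell_2\cos(\psi_1+\psi_2)
 -\frac{2\cE_\phi}{\sin\vartheta}\left[(\lambda_1-\lambda_2)\,r_V(1+c^2)+2(1-\lambda_1\lambda_2)\,r_Ac\right]\notag\\
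 &+\frac{2\ell_2}{\sin\vartheta}\left[\lambda_1r_V(c\mathcal P_2+\mathcal Q_2)+r_A(\mathcal P_2+c\mathcal Q_2)\right]\notag\\
 &+\frac{2\ell_1}{\sin\vartheta}\left[-\lambda_2r_V(c\mathcal P_1+\mathcal Q_1)+r_A(\mathcal P_1+c\mathcal Q_1)\right]
 +\mathcal O(\theta^2),
\end{align}
where
\begin{equation}
 \mathcal P_i=\cE_\vartheta\sin\psi_i+(-1)^i\,\cB_\vartheta\cos\psi_i,\qquad
 \mathcal Q_i=\cE_\phi\cos\psi_i-(-1)^i\,\cB_\phi\sin\psi_i .
\end{equation}
The term with $\cE_\phi$ in the first line is the effect studied in~\cite{OR}. The other two lines contain all components of $\vec E$ and $\vec B$. They arise because linear polarization lets the NC amplitude with $J_z=0$ interfere with the SM amplitude with $|J_z|=2$.

For massive fermions the SM amplitude with $J_z=0$ does not vanish, and circular polarization suffices. For pure helicities $(\lambda_1,\lambda_2)$ we find, to first order,
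\begin{subequations}
\label{eq:top}
\begin{align}
 F_{\lambda,\lambda}&=\frac{2(1-\beta^4)}{(1-\beta^2c^2)^2}
 \left[1+2\lambda r_V\,\frac{\beta(1-\beta^2c^2)}{1+\beta^2}\,\vec n\cdot\vec\cB\right],\\
 F_{\lambda,-\lambda}&=\frac{2\beta^2\sin^2\vartheta\,(2-\beta^2\sin^2\vartheta)}{(1-\beta^2c^2)^2}
 -\frac{4\beta\sin\vartheta\,\cE_\phi}{1-\beta^2c^2}\left[\lambda r_V(2-\beta^2\sin^2\vartheta)+2\beta c\,r_A\right].
\end{align}
\end{subequations}
In the $J_z=0$ mode used for Higgs physics, top quarks thus have a forward-backward asymmetry along $\vec B$.

\subsection{Observables that are exact in $\theta$}

We return to massless fermions and define the harmonics
\begin{equation}
 F^{(k)}(c)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-\ii k\phi}F .
\end{equation}
In~(\ref{eq:hel}), $S_\mu$ has azimuthal frequency $\pm2$, while $\vec j_h\cdot\vec K_h$ has frequencies $0$ and $\pm1$. The square of the second term therefore contributes only to $|k|\le2$, and the interference only to $|k|\le3$. The fourth harmonic comes from $|D|^2S_+S_-^*$ alone:
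\begin{equation}
\label{eq:F4}
 F^{(4)}=-\tfrac12\,\ell_1\ell_2\,e^{-2\ii(\phi_1+\phi_2)}\left(1-\sin^2\vartheta\,\sin^2\delta\right).
\end{equation}
This holds for every $\theta$, every map and all triple gauge couplings. The argument uses only that $\vec K_h$ is independent of $\vec n$.

For $\ell_1=0$ the third harmonic is pure interference. Appendix~\ref{app:pol} gives
\begin{equation}
\label{eq:F3}
 F^{(3)}=\tfrac{\ii}{2}\,\ell_2\,e^{-2\ii\phi_2}\sin\vartheta\,(\lambda_1\cos\delta-\ii c\sin\delta)\,(y_1-\ii y_2),\qquad
 \vec y=r_V\frac{\sin\delta}{\delta}\,\vec w_-+2\delta\,g_{1,V}(\delta)\,\vec w_+ .
\end{equation}
For $\ell_2=0$ one replaces $(\lambda_1,\ell_2,\phi_2)$ by $(-\lambda_2,\ell_1,\phi_1)$, and $\vec y$ by $r_V(\sin\delta/\delta)\,\vec w_+-2\delta\,g_{1,V}(-\delta)\,\vec w_-$. When $E_3=0$ the map drops out, and the two arrangements measure $r_V\vec w_-$ and $r_V\vec w_+$ exactly.

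To obtain $B_3$, take $\ell_1=0$ and let $\Delta F$ be the part of $F$ linear in $\ell_2$. It is half the difference between runs with perpendicular polarization planes. Put $G(c)=\int\frac{d\phi}{2\pi}\cos\psi_2\,\Delta F$. For $E_3=0$ we find, again without any expansion,
\begin{equation}
\label{eq:F2}
 G(c)-G(-c)=-2\lambda_1\ell_2\,c\,r_V\,\cB_3 .
\end{equation}

These formulae prove the following statement. \emph{Let $\theta\ne0$, and suppose that $sE_3/(4\LNC^2)$ is not a nonzero multiple of $\pi$. Then, for every SWM and all triple gauge couplings, at least one of the observables (\ref{eq:F4})--(\ref{eq:F2}) differs from its SM value for charged leptons, up-type quarks or down-type quarks.}

Indeed, if $E_3\ne0$ then $\sin\delta\ne0$, and~(\ref{eq:F4}) deviates for every species. If $E_3=0$, add the results for the three species with the weights $9$, $8$ and $1$. By~(\ref{eq:sum}), equations~(\ref{eq:F3}) and~(\ref{eq:F2}) then yield $18\vec w_\pm$ and $18\cB_3$. These determine the remaining five components of $\theta$ and cannot all vanish.

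The exception cannot be removed. At $\delta=\pm\pi,\pm2\pi,\dots$, the map with $g_i=0$ has $\vec K_h=0$ and $|D|=1$, so all cross sections take their SM values. For $|\vec E|\le1$ these isolated energies satisfy $\sqrt s\ge2\sqrt\pi\,\LNC$.

\subsection{Statistical sensitivity}

For small $\theta$, write~(\ref{eq:F1}) as $F_0+F_1$. The best statistical sensitivity is reached by weighting events with $F_1/F_0$~\cite{optimal}. For monochromatic beams with integrated luminosity $\mathcal L$ it is
\begin{equation}
\label{eq:chi}
 \chi^2=\frac{\alpha_{\text{em}}^2\mathcal L}{s}\sum_fn_f\int d\Omega\,\frac{F_1^2}{F_0}
 =\frac{\pi\alpha_{\text{em}}^2\mathcal Ls}{8\LNC^4}\sum_fn_f\,\mathcal I_f .
\end{equation}
Here $n_f$ is $N_cQ^4$ times the effective efficiency for identifying the fermion and its charge.

We consider two modes. In mode C, $\lambda_1=-\lambda_2=\pm1$. In mode L, one beam has helicity $\pm1$ and the other has only linear polarization, of degree $\ell$. The luminosity is shared equally among the helicity signs, the polarization directions and the two assignments of the beams. The integrals in appendix~\ref{app:int} give
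\begin{subequations}
\label{eq:I}
\begin{align}
 \mathcal I^{\text C}={}&\left[\tfrac{32}{3}r_V^2+8(4-\pi)r_A^2\right]E_\perp^2,\\
 \mathcal I^{\text L}={}&\tfrac12\mathcal I^{\text C}
 +\ell^2\left[(\pi-\tfrac43)r_V^2+(4-\pi)r_A^2\right](E_\perp^2+B_\perp^2)\notag\\
 &+\ell^2\left[(\tfrac{20}{3}-2\pi)r_V^2+(2\pi-4)r_A^2\right](E_3^2+B_3^2).
\end{align}
\end{subequations}

The laboratory rotates with respect to $\theta$~\cite{Kamoshita}. If the time of each event is recorded, it is $\mathcal I$ that is averaged over the day, and not the signal. Let $\gamma$ be the angle between the beam and the axis of the earth. The average of $\hat z_i\hat z_j$ has eigenvalues $\cos^2\gamma$ and, twice, $\frac12\sin^2\gamma$. For $\cos^2\gamma=1/3$ it is isotropic, and for every orientation of $\theta$
\begin{equation}
 \overline{\mathcal I^{\text C}}=\tfrac23\left[\tfrac{32}{3}r_V^2+8(4-\pi)r_A^2\right]\vec E^2,\qquad
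 \overline{\mathcal I^{\text L}}=\tfrac12\overline{\mathcal I^{\text C}}+\tfrac43\,\ell^2(r_V^2+r_A^2)(\vec E^2+\vec B^2).
\end{equation}

The couplings can be eliminated as well. For $x,y>0$, the Cauchy-Schwarz inequality gives $xr_V^2+yr_A^2\ge xy\,r_+^2/(x+y)$. Applying it again to the second sum rule in~(\ref{eq:sum}), we obtain
\begin{equation}
\label{eq:bound}
 \sum_{f=e,u}n_f\,(xr_V^2+yr_A^2)_f\;\ge\;\frac{xy}{x+y}\,\frac{25}{9/n_e+4/n_u}
\end{equation}
for all $\kappa_\gamma$ and $\kappa_Z$, where $n_e$ and $n_u$ are summed over generations.

As an illustration, take $\sqrt s=500\,\text{GeV}$, $\mathcal L=500\,\text{fb}^{-1}$ per mode, $\alpha_{\text{em}}=1/137$ and $\cos^2\gamma=1/3$. The prefactor in~(\ref{eq:chi}) is then $1.02\times10^3\,\TeV^4/\LNC^4$. We use electrons and muons, $n_e=2$, and $\ell=1/3$, which is typical at the Compton edge~\cite{TDR}. In the bound~(\ref{eq:bound}) we add charm quarks with an assumed effective efficiency of $10\%$, so $n_u=1.6/27$. The condition $\chi^2=4$ gives the following values of $\LNC$:
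\begin{center}
\begin{tabular}{lcc}
\hline\hline
 & $|\vec E|=1$, mode C & $|\vec B|=1$, $\vec E=0$, mode L\\
\hline
minimal NCSM, leptons & $7.8\,\TeV$ & $2.9\,\TeV$\\
lower bound for all couplings & $3.9\,\TeV$ & $1.6\,\TeV$\\
\hline\hline
\end{tabular}
\end{center}

For comparison, the estimate of~\cite{OR} was about $1\,\TeV$ for $\vec E$, with a possible gain by a factor of three to five, and there was no sensitivity to $\vec B$. For $e^+e^-\to Z\gamma$ at the energy and luminosity used here, the reach is $2$--$5.9\,\TeV$ for $\vec E$ and $0.25$--$0.9\,\TeV$ for $\vec B$, depending on the couplings~\cite{AORpheno}. Those figures come from simulations with beam spectra. Ours are idealized statistical limits that omit spectra, backgrounds and systematic errors. They scale as $(\mathcal Ls)^{1/4}$, so a fifth of the luminosity lowers them by a factor of $1.5$. Low-energy tests of Lorentz invariance give stronger bounds~\cite{Carroll}, but probe the theory at very different momenta.

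\section{Conclusions}
\label{sec:concl}

We have calculated $\gamma\gamma\to f\bar f$ in the NCSM at tree level without expanding in $\theta$. The amplitude is the NCQED amplitude plus a single spin-one term, and the freedom in a metric-independent SWM reduces to three functions of $k_1\theta k_2$. These functions cannot conceal the noncommutativity. The fourth azimuthal harmonic measures $\sin^2(sE_3/4\LNC^2)$ exactly, and for $E_3=0$ the lower harmonics measure the other five components exactly. Combining fermion species removes the triple gauge couplings.

For experiments, the main lesson is to polarize one beam linearly. This makes all six components of $\theta$ accessible at first order, including the space-space components, to which the circular mode is blind for light fermions.

Our results concern Born amplitudes. Since $\vec K_h$ grows with energy, they are reliable only while $\alpha_{\text{em}}|\vec K_h|$ is small. We have not treated loops, extra operators added to the action, or fermions that transform from both sides under the $\star$-product. A realistic estimate of the reach will require folding~(\ref{eq:F1}) with polarized photon spectra.

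\appendix

\section{Spinors and the fermion line}
\label{app:spin}

Let $p=(p_1-p_2)/2$ and $\Gamma=\frac12[\slashed\eps_1,\slashed\eps_2]$. The $t$- and $u$-channel diagrams contain
\begin{equation}
 A_{t,u}=-\frac{N_{t,u}}{2\omega^2(1\mp\beta c)},\qquad
 N_t=\bar u\,\slashed\eps_1(\slashed p-\slashed d+m)\slashed\eps_2\,v,\qquad
 N_u=\bar u\,\slashed\eps_2(\slashed p+\slashed d+m)\slashed\eps_1\,v .
\end{equation}
After extracting the common phase $e^{\ii p_1\theta p_2/2}$, the amplitude is
\begin{equation}
\label{eq:line}
 -e^2Q^2\left(e^{-\ii\delta}A_t+e^{\ii\delta}A_u\right)+\bar u\,(\slashed Y_V+\slashed Y_A\gamma_5)\,v .
\end{equation}
We use $\bar u\slashed p=\bar u(m-\slashed P/2)$, $\slashed pv=(m+\slashed P/2)v$ and $\slashed\eps_1\slashed p\slashed\eps_2-\slashed\eps_2\slashed p\slashed\eps_1=-\{\slashed p,\Gamma\}$. Both $\slashed P$ and $\slashed d$ anticommute with the $\slashed\eps_i$. It follows that
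\begin{equation}
\label{eq:NtNu}
 N_t-N_u=2(\eps_1\cdot\eps_2)\,\bar u\slashed dv,\qquad
 N_t+N_u=2\bar u\left[(\eps_1\cdot p)\slashed\eps_2+(\eps_2\cdot p)\slashed\eps_1+\slashed d\,\Gamma\right]v .
\end{equation}
The first relation is equivalent to
\begin{equation}
 A_t-A_u=\beta c\,(A_t+A_u)-\frac{\eps_1\cdot\eps_2}{\omega^2}\,\bar u\slashed dv .
\end{equation}
In~(\ref{eq:line}), the last term cancels the contribution of $N$ from~(\ref{eq:N}). What remains, besides $\vec K_h$, is $D$ times the SM amplitude
\begin{equation}
\label{eq:SM}
 -e^2Q^2(A_t+A_u)=\frac{e^2Q^2}{2\omega^2}\,\frac{N_t+N_u+\beta c\,(N_t-N_u)}{1-\beta^2c^2}.
\end{equation}

In the Dirac representation we take
\begin{equation}
 u=\sqrt{\omega+m}\begin{pmatrix}\xi\\ \frac{\vec\sigma\cdot\vec p}{\omega+m}\,\xi\end{pmatrix},\qquad
 v=\sqrt{\omega+m}\begin{pmatrix}-\frac{\vec\sigma\cdot\vec p}{\omega+m}\,\eta\\ \eta\end{pmatrix},
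\end{equation}
which gives $\bar u\gamma^0v=0$ and
\begin{equation}
 \bar u\vec\gamma v=2\omega\,\xi^\dagger\vec\Sigma\,\eta,\qquad
 \bar u\vec\gamma\gamma_5v=2\ii\omega\beta\,\xi^\dagger(\vec\sigma\times\vec n)\,\eta,\qquad
 \bar u\gamma^0\gamma_5v=2m\,\xi^\dagger\eta .
\end{equation}
We also have $\slashed d\,\Gamma=\ii\omega(\vec a\times\vec b)_3\gamma^0\gamma_5$ and $\vec n\cdot\vec\Sigma=\hat m\,\vec n\cdot\vec\sigma$. With these relations,~(\ref{eq:SM}) equals $2e^2Q^2\xi^\dagger\cA_0\eta$, and~(\ref{eq:line}) becomes~(\ref{eq:main}).

For $m=0$, choose $\xi$ and $\eta$ as eigenvectors of $\vec n\cdot\vec\sigma$ with eigenvalues $h$ and $-h$. Then $\xi^\dagger\vec\Sigma\eta=\vec j_h$ and $\ii\vec j_h\times\vec n=h\vec j_h$. Equation~(\ref{eq:hel}) follows from $\mathsf T=2\delta_{\mu\nu}\,\vec e_\mu\otimes\vec e_\mu$ and
\begin{equation}
\label{eq:je}
 \vec n\cdot\vec e_\mu=\frac{e^{\ii\mu\phi}\sin\vartheta}{\sqrt2},\qquad
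 \vec j_h\cdot\vec e_\mu=\frac{e^{\ii\mu\phi}(c+\mu h)}{\sqrt2},\qquad
 \vec j_h\cdot\hat z=-\sin\vartheta .
\end{equation}

\section{Polarization sums}
\label{app:pol}

In the basis $\vec e_\pm$ the photon density matrices are
\begin{equation}
 \rho^1_{\mu\mu}=\tfrac12(1+\mu\lambda_1),\qquad
 \rho^2_{\mu\mu}=\tfrac12(1-\mu\lambda_2),\qquad
 \rho^i_{\mu,-\mu}=\tfrac12\ell_i\,e^{-2\ii\mu\phi_i},
\end{equation}
and for massless fermions $F=\sum\rho^1_{\mu\mu'}\rho^2_{\nu\nu'}\cA_h(\mu,\nu)\cA_h(\mu',\nu')^*$.

\subsection{First order}

By~(\ref{eq:Khel}) and~(\ref{eq:je}),
\begin{equation}
 \cA_h(\mu,\mu)=S_\mu\left[1+\ii c\,\cE_3+\ii r_h\vec n_\perp\cdot\vec\cE-\mu r_h\sin\vartheta\,\cE_\phi\right].
\end{equation}
The squares of these amplitudes give the terms of~(\ref{eq:F1}) without $\ell_i$. In $\cA_h(+,+)\cA_h(-,-)^*$ the corrections cancel, leaving $S_+S_-^*=-e^{4\ii\phi}$. The interference of $\cA_h(\mu,\mu)$ with $\cA_h(\mu,-\mu)$ is
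\begin{equation}
 \frac{\ell_2}{2}(1+\mu\lambda_1)\,r_h\,\frac{c+\mu h}{\sin\vartheta}\,
 \operatorname{Im}\left[e^{\ii\mu\psi_2}\,\vec j_h^{\,*}\cdot(\vec\cE+\ii\mu\vec\cB)\right].
\end{equation}
The imaginary part equals $\mu\mathcal P_2+h\mathcal Q_2$, and summing over $\mu$ and $h$ gives the second line of~(\ref{eq:F1}). The interference with $\cA_h(-\mu,\mu)$ gives the third line, with $\lambda_1\to-\lambda_2$ and $\vec\cB\to-\vec\cB$.

For massive fermions with equal helicities $\lambda$, we have $\cA_0=\hat m(\beta\,\vec n\cdot\vec\sigma+\lambda)/(1-\beta^2c^2)$ and $\vec K_0=\vec\cE-\ii\lambda\vec\cB$. For opposite helicities, $\cA_0=2\beta(\vec n\cdot\vec e_\lambda)(\vec e_\lambda\cdot\vec\Sigma)/(1-\beta^2c^2)$. Equations~(\ref{eq:top}) follow from the traces
\begin{gather}
 \tr[(\vec n\cdot\vec\sigma)\,\vec\Sigma]=2\hat m\,\vec n,\qquad
 \tr[(\vec n\cdot\vec\sigma)(\vec\sigma\times\vec n)]=0,\notag\\
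 \tr[(\vec e_\lambda\cdot\vec\Sigma)^\dagger\,\vec e_\lambda\cdot\vec\Sigma]=2-\beta^2\sin^2\vartheta,\qquad
 \tr[(\vec e_\lambda\cdot\vec\Sigma)^\dagger\,\ii\vec e_\lambda\cdot(\vec\sigma\times\vec n)]=2\lambda c .
\end{gather}

\subsection{Exact harmonics}

Let $\ell_1=0$. The transverse part of $\vec K_h(\mu,\mu)$ is parallel to $\vec e_\mu$, so it does not contribute to the third harmonic. Only the component of $\vec K_h(\mu,-\mu)$ along $\vec e_{-\mu}$ does. By~(\ref{eq:K}) this component is $\vec e_\mu\cdot\vec y_h$, with $\vec y_h=r_h(\sin\delta/\delta)\,\vec w_-+2\delta\,g_{1,h}(\delta)\,\vec w_+$. Adding the term with $\mu=+$ to the complex conjugate of the term with $\mu=-$, we obtain
\begin{equation}
 F^{(3)}=\frac{\ii}{8}\,\ell_2e^{-2\ii\phi_2}\sin\vartheta
 \left[(1+\lambda_1)D-(1-\lambda_1)D^*\right]\sum_h(y_{h,1}-\ii y_{h,2}),
\end{equation}
which is~(\ref{eq:F3}). For $\ell_2=0$ the same calculation applies to $\vec K_h(-\mu,\mu)$.

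Now let $\ell_1=0$ and $\delta=0$. The second harmonic of $\Delta F$ has two sources. One is the part quadratic in $\vec K_h$. Since $j_{h,i}\,j_{h,k}^*=\delta_{ik}-n_in_k+\ii h\epsilon_{ikl}n_l$, its second harmonic is a multiple of $\sin^2\vartheta$ and cancels in $G(c)-G(-c)$. The other is the interference of $S_\mu$ with
\begin{equation}
 \hat z\cdot\vec K_h(\mu,-\mu)=L_h-\ii\mu r_h\cB_3,\qquad
 L_h=\tfrac12\,g_{1,h}(0)\,(\vec w_+^{\,2}-\vec w_-^{\,2}).
\end{equation}
Because $L_h$ is real, the sum over $\mu$ gives
\begin{equation}
 -\ell_2\sum_h(\lambda_1c+h)\left(L_h\sin\psi_2+r_h\cB_3\cos\psi_2\right).
\end{equation}
The weight $\cos\psi_2$ removes $L_h$, and the part odd in $c$ gives~(\ref{eq:F2}).

\section{Angular integrals}
\label{app:int}

The average over helicity signs removes the terms proportional to $r_Vr_A$ from $F_1^2/F_0$. In mode L, the average over the polarization direction removes the terms linear in $\ell$, and exchanging the beams removes the products of $\vec\cE$ and $\vec\cB$. After averaging over $\phi$, we are left with
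\begin{align}
 \langle F_1^2/F_0\rangle_{\text C}={}&4\cE_\perp^2\left[(1+c^2)\,r_V^2+\frac{4c^2}{1+c^2}\,r_A^2\right],\\
 \langle F_1^2/F_0\rangle_{\text L}={}&\tfrac12\langle F_1^2/F_0\rangle_{\text C}
 +\frac{\ell^2}{1+c^2}\Bigl\{\left[(1+c^4)\,r_V^2+2c^2r_A^2\right](\cE_\perp^2+\cB_\perp^2)\notag\\
 &\qquad\qquad+2(1-c^2)\left[c^2r_V^2+r_A^2\right](\cE_3^2+\cB_3^2)\Bigr\}.
\end{align}
These expressions are finite along the beam, so a small angular cut has little effect. Integration over $-1\le c\le1$ yields~(\ref{eq:I}), using
\begin{equation}
 \int_{-1}^1\frac{\{1,\;c^2,\;c^4\}}{1+c^2}\,dc=\left\{\frac\pi2,\;2-\frac\pi2,\;\frac\pi2-\frac43\right\}.
\end{equation}

\end{document}
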